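\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Belief Propagation Reaches the Maximum-Likelihood\\ Error Floor on Irregular LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random low-density parity-check code of length $n$ with bounded degrees, in which a positive fraction of the variable nodes have degree two. We study belief propagation on this code when the number of iterations is unrestricted. We prove that on every binary memoryless symmetric channel below the density evolution threshold, with high probability, every iteration after the first $O(\log^2 n)$ returns the maximum-likelihood value of each bit on which the maximum-likelihood codewords agree. On the Gaussian channel, for example, the decoder outputs the maximum-likelihood codeword, and we obtain the exact limit of its block error probability. The proof adapts the Sprinkling process that Kang and Rivera used for Best-of-three voting.
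\end{abstract}

\section{Introduction}

Low-density parity-check (LDPC) codes are decoded by passing messages along the edges of a sparse graph, usually by the rule known as belief propagation (BP). The standard analysis, density evolution \cite{RU01}, fixes the number of iterations and lets the length $n$ grow, so that the decoder only sees trees. It gives a noise threshold below which the fraction of wrong bits becomes arbitrarily small. A decoder in use faces the opposite situation: the code is fixed and the iterations go on, long after the messages have travelled around cycles.

Among LDPC ensembles, those designed to operate close to capacity have many variable nodes of degree two \cite{RSU01}. A cycle through such nodes is a codeword of small weight, so even the maximum-likelihood (ML) decoder fails with probability bounded away from zero. This is the \emph{error floor}. It is natural to ask whether BP, when allowed to keep running, gets down to the ML error floor and stays there.

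On the erasure channel BP is monotone in time, and its final state is described by stopping sets \cite{DPTRU}. On other channels there is no monotonicity, and the messages can oscillate or behave chaotically \cite{MRC}. Even the weaker statement that the limits in the length and in the number of iterations can be exchanged is recorded as a conjecture in \cite{Gur}. Korada and Urbanke \cite{KU} proved such an exchange for decoders with bounded messages on regular ensembles of variable degree at least three, under further conditions. Bounding the messages is not an option in our setting: with nodes of degree two, it destroys the stability of the error-free state \cite{KRI}.

Block errors of BP were studied in \cite{JR,LTZC,PTS}. These works use a doubly exponential decay of density evolution, which needs nodes of degree two to be absent or specially arranged. For the standard ensemble with nodes of degree two, Montanari \cite{Mon} computed the term of order $1/n$ in the bit error rate of BP and found the same constant as for ML decoding. That approach, developed further for the erasure channel in \cite{MTKS}, expands around density evolution, with $n\to\infty$ taken first at a fixed number of iterations.

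\subsection{Main Results}

We consider the standard ensemble with degree distributions $\lambda(x)=\sum_d\lambda_dx^{d-1}$ and $\rho(x)=\sum_d\rho_dx^{d-1}$, where all degrees lie between $2$ and a constant $D$, and $\lambda_2>0$. The channel is binary, memoryless and symmetric. As usual we may assume that the zero codeword is sent, so that the log-likelihood ratios $L_v\in(-\infty,\infty]$ of the bits are i.i.d. Put
\[
B=\Ex\, e^{-L_v/2},\qquad \nu=\lambda_2\,\rho'(1),\qquad \mu=\nu B .
\]
We say that the channel is \emph{below threshold} if the error probability of density evolution tends to $0$ and $\mu<1$. The first condition already forces $\mu\le1$, by the stability theorem of \cite{RSU01}. Hence our assumption holds at every noise level strictly below the BP threshold for the binary symmetric, Gaussian and erasure channels, and for any degraded family along which $B$ strictly increases.

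A \emph{loop} is a cycle $Z$ of the graph with at most $\log\log n$ variable nodes, all of degree two. It is \emph{negative}, \emph{tied} or \emph{positive} according to the sign of $L(Z)=\sum_{v\in Z}L_v$. We write w.h.p.\ for ``with probability tending to $1$ over the code and the noise''.

\begin{theorem}\label{thm:main}
Suppose that the channel is below threshold. There is a constant $C$ such that w.h.p.\ the following hold.
\begin{enumerate}
\item[(i)] For all $\ell\ge C\log^2n$, after $\ell$ iterations BP decodes every bit on a negative loop wrongly, and it decodes correctly every bit that is on no negative or tied loop.
\item[(ii)] The ML codewords are exactly the words obtained from the transmitted one by flipping all negative loops and an arbitrary set of tied loops.
\end{enumerate}
In particular, from iteration $C\log^2 n$ on, BP returns the ML value of every bit on which the ML codewords agree.
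\end{theorem}

\begin{corollary}\label{cor:floor}
Suppose that the channel is below threshold.
\begin{enumerate}
\item[(i)] The expected bit error rate $P_b(n,\ell)$ of BP satisfies $\lim_{n\to\infty}\limsup_{\ell\to\infty}P_b(n,\ell)=0$.
\item[(ii)] Assume that $\Prob(L_1+\dots+L_k=0)=0$ for all $k$, as on the Gaussian channel, and put $p_k=\Prob(L_1+\dots+L_k<0)$. After any number $\ell_n\ge C\log^2n$ of iterations, BP w.h.p.\ outputs the ML codeword. The block error probabilities of both decoders converge to
\[
1-\exp\Big(-\sum_{k\ge1}\frac{\nu^kp_k}{2k}\Big),
\]
and the number of wrong bits converges in distribution to $\sum_k kY_k$, where the $Y_k$ are independent Poisson variables with means $\nu^kp_k/(2k)$.
\end{enumerate}
\end{corollary}

Compared with \cite{Mon}, which is the closest work, we let the decoder run without limit on a fixed code, and we show that BP and ML make the same errors on the same received word. In one respect our statement is weaker: we obtain the limit law of the number of errors, whose mean is $\frac12\sum_k\nu^kp_k$, but not the limit of its expectation. Compared with \cite{KU}, we treat BP itself, with unbounded messages, and we allow nodes of degree two. We allow $\nu>1$, in which case these nodes form a giant component. To our knowledge, neither part of Corollary~\ref{cor:floor} was known for these ensembles on general channels. We make no claim about the decisions of BP on tied loops, or about channels at or above the threshold.

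\section{Model and Proof Strategy}

Each node has as many half-edges as its degree. There are $M=\Theta(n)$ half-edges at variable nodes and $M$ at check nodes, and the graph $G$ is a uniformly random matching between the two sets. A double edge counts as a cycle. The fractions of half-edges at variable and check nodes of degree $d$ tend to $\lambda_d$ and $\rho_d$, and are zero if these limits are zero. For a half-edge $h$, we denote its partner by $\bar h$ and call the node of $\bar h$ the \emph{far end} of $h$.

Each iteration takes two time steps. Checks receive messages at even times and variables at odd times. If the log-likelihood ratio $m$ arrives through $h$ at time $t$, we put $x_t(h)=e^{-m/2}$. Thus small values are good. Let $w_v=e^{-L_v/2}$. If the far end of $h$ is a variable node $v$, then $x_0(h)=w_v$ and
\begin{equation}\label{eq:var}
x_{t+1}(h)=w_v\prod_{g\text{ at }v,\ g\ne\bar h}x_t(g).
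\end{equation}
A check node multiplies the numbers $\tanh(m/2)$. For two incoming values $x,x'$, the square of the outgoing value is therefore $(x^2+x'^2)/(1+x^2x'^2)\le(x+x')^2$. So if the far end of $h$ is a check node $c$, then
\begin{equation}\label{eq:check}
x_{t+1}(h)\le\sum_{g\text{ at }c,\ g\ne\bar h}x_t(g).
\end{equation}
The \emph{belief} of $v$ after $\ell$ iterations is $w_v\prod_{h\text{ at }v}x_{2\ell-1}(h)$, which equals $x_{2\ell}(\bar h)\,x_{2\ell-1}(h)$ for any $h$ at $v$. The bit is decoded correctly if its belief is less than $1$, and wrongly if it exceeds $1$.

We use three standard facts; see \cite{RU08} for the first and \cite{Bol,RU08} for the cycle counts.
\begin{enumerate}
\item[(F1)] For even $t$, let $X_t$ be the value $x_t$ on the random tree of density evolution. The law of the message is symmetric, so $\Ex X_t^2\le1$ and $\Ex X_t\le2\sqrt{e_t}$, where $e_t$ is its error probability. Hence $\Ex X_t\to0$.
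\item[(F2)] The expected number of cycles of any fixed length is bounded. W.h.p.\ $G$ is \emph{sparse}, meaning that no connected subgraph with at most $\sqrt{\log n}$ nodes has more edges than nodes.
\item[(F3)] The expected number of loops with $k$ variable nodes is at most $(\nu+o(1))^k$, uniformly in $k$. For fixed values of $k$, these numbers converge to independent Poisson variables with means $\nu^k/(2k)$.
\end{enumerate}
A sequence of random variables is \emph{tight} if it is bounded in probability. Since the noise is independent of $G$, the values at bounded times within bounded distance of the cycles of bounded length have a tight sum of squares. Throughout, $n$ is sufficiently large, and we fix $z\in(1,2]$ with $z^{10}\mu<1$.

Our strategy comes from the analysis of Best-of-three voting by Kang and Rivera \cite{KR}. They trace an opinion backwards in time through a random directed acyclic graph. Whenever this exploration returns to a vertex already seen, their Sprinkling process cuts it and inserts the worst possible opinion. What remains is a tree with independent leaves, and the damage is charged to the small probability of a collision.

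We trace a message backwards in the same way, using \eqref{eq:var} and \eqref{eq:check}, down to a fixed time $t_0$ at which $\Ex X_{t_0}$ is small. The difficulty is that a message has no worst possible value. We replace the worst case by a bound on the \emph{sum} of all values in the graph. If this sum is at most $\delta M$, then the values on $j$ distinct edges have product at most $(\delta M/j)^j$. On the other hand, each collision with a tree of $s$ nodes has probability $O(s/M)$. The powers of $M$ cancel, and the remainder is absorbed by the slack in $\mu<1$. The resulting estimate bounds the sum of the values one step later, so it can be maintained for all time by induction.

\begin{remark}
Expanding \eqref{eq:var} and \eqref{eq:check} on a tree gives the union bound over tree codewords, which goes back to Wiberg \cite{Wib}. Witness trees are also used in \cite{KU}, and the behaviour of BP on a graph with a single cycle was described by Weiss \cite{Wei}. The new ingredient here is the inductive bound on the values at collisions.
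\end{remark}

Section~\ref{sec:lower} deals with the levels below time $t_0$ and Section~\ref{sec:upper} with those above it. Section~\ref{sec:all} contains the induction, and Section~\ref{sec:end} the proofs of the main results.

\section{Lower Levels}\label{sec:lower}

We first show that the values at time $t_0$ behave almost like independent small numbers, even after a small linear part of the graph has been revealed. In expressions such as $(a/k)^k$, the value at $k=0$ is $1$. We often use $(a/k)^k\le e^a$.

\begin{lemma}\label{lem:lower}
Let $\gamma,\varepsilon\in(0,1)$, and let $t_0$ be even with $\Ex X_{t_0}\le\gamma/6$. For every sufficiently small $\eta>0$ there is an event $\U$ of probability at least $1-\varepsilon$ with the following property. Let $\mathcal A$ be a set of $s\le2\eta M$ nodes and $\mathcal F$ a partial matching of their half-edges. Let $g_1,\dots,g_q$ be distinct half-edges at checks of $\mathcal A$ that are not used by $\mathcal F$. Then
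\[
\Ex\Big[\ind_\U\prod_{i=1}^qx_{t_0}(g_i)\ \Big|\ \mathcal F\subseteq G,\ (w_v)_{v\in\mathcal A}\Big]\le\gamma^qz^s .
\]
\end{lemma}

\begin{proof}
The value $x_{t_0}(g)$ is determined by a computation graph with at most $\Lambda=D^{t_0+1}$ nodes and edges. Put $\kappa=\gamma^2\log z/(36D^2\Lambda^2)$. Let $\U$ be the event that $\sum\max\{1,x_{t_0}(g)^2\}\le\kappa M$ over every set of at most $2D\eta M$ half-edges $g$ at checks.

To bound $\Prob(\U)$, use (F1) to choose $Q\ge1$ with $\Ex[X_{t_0}^2;\,X_{t_0}^2>Q]\le\varepsilon\kappa/8$. Consider the sum of those $x_{t_0}(g)^2$ that exceed $Q$. The half-edges whose computation graph is a tree contribute at most $\varepsilon\kappa M/4$ in expectation, hence at most $\kappa M/3$ with probability at least $1-3\varepsilon/4$. The contribution of the others is tight. So $\Prob(\U)\ge1-\varepsilon$ when $2D\eta Q\le\kappa/3$.

Now declare the nodes of $\mathcal A$ seen, and process $g_1,\dots,g_q$ in order. If the edge of $g_i$ has already been revealed, call $g_i$ \emph{hit}. Otherwise reveal its computation graph one edge at a time, marking each new node as seen. If an edge ends at a node seen before, stop and call $g_i$ \emph{colliding}. If this never happens, call $g_i$ \emph{clean} and reveal the noise at the new nodes.

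At most $s+q\Lambda\le2D\Lambda s$ nodes are ever seen. For small $\eta$, at least half of the half-edges on each side therefore stay unmatched. Given the past, $g_i$ is colliding with probability at most
\[
p=4D^2\Lambda^2s/M .
\]
Also, for small $\eta$, each step reaches a new node of degree $d$ with probability at most $2^{1/\Lambda}\lambda_d$ or $2^{1/\Lambda}\rho_d$. Hence, given the past, the expectation of $x_{t_0}(g_i)\ind\{g_i\text{ is clean}\}$ is at most $2\,\Ex X_{t_0}\le\gamma/3$.

Fix one of the $3^q$ possible lists of outcomes, with $k$ colliding and $q'$ clean half-edges. A clean exploration hits no other $g_i$, and a colliding one hits at most one. Thus $k\le q-q'\le2k$. The product of $\max\{1,x_{t_0}(g_i)\}$ over the $g_i$ that are not clean is at most the product of the squares of its $k$ largest factors. On $\U$, this is at most $(\kappa M/k)^k$ by the AM--GM inequality. So the list contributes at most
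\[
(\gamma/3)^{q'}\Big(\frac{p\kappa M}{k}\Big)^k\le(\gamma/3)^{q'+2k}\exp\Big(\frac{9p\kappa M}{\gamma^2}\Big)\le(\gamma/3)^qz^s .
\]
Summing over the lists proves the lemma.
\end{proof}

\section{Upper Levels}\label{sec:upper}

We now describe the trees that the backward exploration can produce, and bound their total weight. This section involves no time parameter other than $t_0$.

Choose $b\in(0,1)$ for which there are $\xi,\hat\xi\in(0,1]$ with
\begin{equation}\label{eq:super}
\xi\ge5b+z^5B\lambda(\hat\xi),\qquad \hat\xi\ge5b+z^5\rho'(1)\,\xi .
\end{equation}
To see that this is possible, put $\xi=ab$ and define $\hat\xi$ by equality. The right side of the first inequality becomes $(5+5z^5B\lambda_2+z^{10}\mu a)b+O(b^2)$. So it suffices to take $a$ large and then $b$ small. Put
\[
\delta=b^2\log z/(2D).
\]
Let $\gamma\le b$, $t_0$, $\eta$ and $\U$ be as in Lemma~\ref{lem:lower}, with $\eta$ so small that $1-3D\eta\ge z^{-1/2}$. Let $R$ be a constant, and call a cycle \emph{short} if it has at most $R$ nodes.

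A \emph{pattern} in $G$ starts from a \emph{base} with some \emph{initial inputs}. The base is either a check node, with one or two of its half-edges as inputs, or a short cycle, with one input that is at a node of the cycle but not on the cycle. An input $h$ whose far end $a$ is not yet in the pattern may be \emph{expanded}. This adds $a$ and the edge of $h$ to the pattern, and replaces $h$ by new inputs at $a$. If $a$ is a variable node, the new inputs are all its half-edges other than $\bar h$. If $a$ is a check node, exactly one of these is chosen. After some expansions, whose order is not recorded, each remaining input receives one of three labels.
\begin{itemize}
\item \emph{Internal}: its far end must be in the pattern. Its edge is then called an internal edge.
\item \emph{Ground}: it must be at a check node and have its far end outside the pattern.
\item \emph{Free}: there is no condition.
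\end{itemize}
We only consider patterns $P$ whose number of nodes $|P|$ is at most $\eta M$. If $P$ has $j$ internal edges and $f$ free inputs, its \emph{weight} is
\begin{equation}\label{eq:weight}
W(P)=z^{|P|}\,b^f\Big(\frac{\delta M}{j}\Big)^j\prod_{v}w_v\prod_{g\text{ ground}}x_{t_0}(g),
\end{equation}
where $v$ runs over the variable nodes of $P$ outside the base. An \emph{anchored} pattern is a pattern together with one of its free inputs and a short cycle through the far end of that input. This cycle must be either the base or disjoint from the pattern. Anchoring does not change the weight or the size.

Let $\Phi_k$ be the total weight of the patterns with at least $k$ nodes whose base is a check. Let $\Psi_k$ be the same sum for patterns whose base is a cycle, and let $\Phi^*_k,\Psi^*_k$ be the corresponding sums over anchored patterns. Finally, let $\Phi^{\rm gr}$ be the total weight of the patterns based at a check that have a ground input.

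\begin{lemma}\label{lem:upper}
There is a constant $C_R$ such that for all $k\ge1$,
\begin{align*}
\Ex[\ind_\U\Phi_k]&\le16Dz^{-k}M, & \Ex[\ind_\U\Phi^{\rm gr}]&\le16D(\gamma/b)M,\\
\Ex[\ind_\U(\Phi_k^*+\Psi_k)]&\le C_Rz^{-k}, & \Ex[\ind_\U\Psi_1^*]&\le C_R/M .
\end{align*}
\end{lemma}

\begin{proof}
We sum over all potential patterns. Each specifies at most $3D\eta M$ edges, and each edge is present with conditional probability at most $\sqrt z/M\le2/M$. Fix the base and the initial inputs, and write $s=|P|$. We account for the rest as follows.

\emph{Expansions.} There are at most $\sqrt z\lambda_dM$ choices of a variable node of degree $d$ and of its entry half-edge. After multiplying by the probability of the edge and by $\Ex w_v$, this expansion contributes at most $z\lambda_dB$. Likewise, an expansion into a check of degree $d$ contributes at most $z\rho_d(d-1)$, including the choice of the new input. The $w_v$ are independent because the nodes are distinct.

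\emph{Internal edges.} On each of the $j$ internal edges, designate one input. Its partner is one of at most $Ds$ half-edges. Together with the corresponding factor in \eqref{eq:weight}, these edges contribute at most
\[
\Big(\frac{2Ds}{M}\Big)^j\Big(\frac{\delta M}{j}\Big)^j\le b^{2j}\exp\Big(\frac{2D\delta s}{b^2}\Big)=b^{2j}z^s .
\]
There are at most $2j$ internal inputs, so each of them receives a factor $b$.

\emph{Ground inputs.} Condition on the specified edges and on the noise at the specified nodes. By Lemma~\ref{lem:lower}, the $q$ ground inputs contribute at most $\gamma^qz^s\le b^qz^s$. If $q\ge1$, we gain a further factor $\gamma/b$.

\emph{Anchors.} Given the pattern, the expected number of short cycles disjoint from it is at most $\sum_{i\le R}(2D)^i$. The chosen input is joined to a given short cycle with probability at most $2DR/M$. Lemma~\ref{lem:lower} is now applied with at most $s+R$ nodes. So an anchor contributes a factor $O(1/M)$, with a constant depending on $R$.

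For patterns with $s\ge k$ we also insert the factor $z^{s-k}\ge1$. Counting the factor $z^s$ in \eqref{eq:weight}, we have collected at most $z^5$ for each node outside the base and $z^4$ for each node of the base. Each final input is ground, free, free and anchored, internal and designated, or internal and not designated. Summed over these options, it contributes at most $5b$.

By \eqref{eq:super} and induction on the depth, the sum over all trees growing from one initial input is at most $\xi$ if the input is at a check, and at most $\hat\xi$ if it is at a variable. Both are at most $1$. It remains to sum over the bases. There are at most $DM$ choices of a check with its initial inputs, and $z^4\le16$. The expected number of short cycles with an initial input is bounded in terms of $R$. The four estimates follow.
\end{proof}

\section{All Iterations}\label{sec:all}

Call a node \emph{special} if it lies on a short cycle, and \emph{ordinary} otherwise. When $G$ is sparse, short cycles are disjoint, have no chords, and are not joined by edges. A half-edge at a special node that is not on its cycle is a \emph{side}. Its partner, which is at an ordinary node, is a \emph{source}. Thus messages enter a short cycle through sides and leave it through sources.

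Fix $\varepsilon\in(0,1)$. We choose constants in the following order. In each step, the stated properties fail with probability $O(\varepsilon)$, with an absolute implied constant. The bounds on total weights follow from Lemma~\ref{lem:upper} and Markov's inequality.

\begin{enumerate}
\item Take $\gamma\le b$ small, and then $t_0$ and $\eta$ as in Section~\ref{sec:upper}, so that $\U$ holds and $\Phi^{\rm gr}\le\delta M/(4D)$.
\item Put $\delta'=\min\{\delta,\frac12b\eta\log z\}$. Take an even $R$ so large that $\Phi_R\le\delta'M/(4D)$ and all loops with more than $R$ nodes are positive. The latter is possible by (F3), since a loop with $k$ variable nodes fails to be positive with probability at most $B^k$. Put $t_1=t_0+R$.
\item Take $N$ and $A\ge2$ so large that there are at most $N$ sources and $\prod_{v\text{ special}}\max\{1,w_v\}\le A$. We also require that every short loop $Z$ that is not tied has $e^{-|L(Z)|/2}\le1-1/A$, and that every short negative loop has $\prod_{v\in Z}\max\{1,1/w_v\}\le A$. Put $\tau=1/(2A)$.
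\item Take an even $t_2\ge t_1$ so large that $\Psi_{t_2-t_0}\le\tau/2$. Then take $K_0$ so large that $\Phi_1^*\le K_0$, and that all values entering or leaving special nodes up to time $t_2$ are at most $K_0$.
\end{enumerate}
Put $r=\lfloor\frac12\sqrt{\log n}\rfloor$, and let $\Delta$ be the least even integer above $4\log n/\log z$. On $\U$, except with probability $o(1)$, the graph is sparse and
\begin{equation}\label{eq:small}
\Phi_r\le z^{-r/2}M,\qquad \Phi_r^*+\Psi_r\le z^{-r/2},\qquad \Psi_1^*\le n^{-1/2},\qquad \Phi_\Delta\le1/n .
\end{equation}
We assume all these properties from now on. The argument is deterministic up to the end of the proof of Theorem~\ref{thm:main}(i).

We begin with the short cycles. The values travelling around a negative loop grow without bound, but their effect outside the loop is limited.

\begin{lemma}\label{lem:cycle}
There is a constant $K\ge1$, independent of $n$ and $T$, such that the following hold.
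\begin{enumerate}
\item[(i)] If all sides have value at most $\tau$ at all times in $[t_2,T]$, then all sources have value at most $K$ at all times up to $T+1$.
\item[(ii)] Suppose that all sides have value at most $\tau$ from time $t_2$ on, and value $o(1)$, uniformly, from time $t_2+\Delta$ on. Then after time $t_2+2\Delta$, the bits on short negative loops are decoded wrongly, and all other special bits outside tied loops are decoded correctly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a short cycle. Follow a message around $Z$ in either direction, starting at time $t_2$. Let $y$ be its value $x$, unless $Z$ is a negative loop, in which case let $y=1/x$. A check node never increases the absolute value of a log-likelihood ratio. So on a negative loop the initial $y$ is at most $A^{t_2+1}$, and on other cycles it is at most $K_0$.

At a variable node $v$, the number $y$ is multiplied by at most $g_v$. Here $g_v=1/w_v$ on a negative loop. Otherwise $g_v=w_v$ if $v$ has degree two, and $g_v=\tau w_v$ if it has larger degree. By Step 3, the product of the $g_v$ over $Z$ is at most $1$, and it is at most $1-1/A$ unless $Z$ is a tied loop. The product along any stretch, which may wind around $Z$ many times, is at most $A$.

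At a check node, suppose that the sides have value at most $\sigma\le\tau$. Their log-likelihood ratios are positive, so the outgoing ratio lies between $0$ and the incoming one. Moreover, changing the sign of the incoming ratio changes the sign of the outgoing one. With \eqref{eq:check}, this shows that for both definitions of $y$ the new number is at most
\begin{equation}\label{eq:pass}
\min\{\max\{y,1\},\ y+D\sigma\}.
\end{equation}

The first bound in \eqref{eq:pass} gives $y\le K'$ up to time $T+1$, where $K'=A\max\{K_0,A^{t_2+1}\}$. A check of $Z$ receives two messages along $Z$, and changing both signs does not change what it sends to a source. So that source has value at most $2K'+D$. A variable node of $Z$ can have a side only if $Z$ is not a loop, and then it sends at most $AK'^2$. Together with Step 4, this proves (i).

If $Z$ is not a tied loop, the second bound in \eqref{eq:pass} shows that a full lap takes $y$ to at most $(1-1/A)y+ARD\sigma$. Under the hypothesis of (ii), we get $y=o(1)$ from time $t_2+2\Delta$ on. So the beliefs on $Z$ exceed $1$ if $Z$ is a negative loop, and are less than $1$ otherwise.
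\end{proof}

For an interval $J$ of times, let $x_J(h)=\sup_{t\in J}x_t(h)$, where an empty supremum is $0$. Define
\[
S(J)=\sum_c\ \sum_{h\text{ at }c}x_J(h),\qquad V(J)=\sum_c\ \sum_{\{h,h'\}\text{ at }c}x_J(h)x_J(h'),\qquad U(J)=S(J)+V(J),
\]
where $c$ runs over the ordinary checks and $\{h,h'\}$ over pairs of distinct half-edges. The sum $V$ is needed because two branches of the exploration can meet on one edge from opposite directions.

\begin{proposition}\label{prop:all}
For every $T$,
\begin{enumerate}
\item[(a)] $U([t_0,T])\le\delta M/D$;
\item[(b)] $S([t_1,T])\le\delta'M/D$;
\item[(c)] all sides have value at most $\tau$ at all times in $[t_2,T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The statements are empty for $T<t_0$. We assume them for $T\ge t_0-1$ and prove them for $T+1$. By Lemma~\ref{lem:cycle}(i), all sources have value at most $K$ up to time $T+1$.

\emph{The exploration.} We must bound a value or a product of two values at an ordinary check, at times in $[t_0,T+1]$, or a value at a side, at a time in $[t_2,T+1]$. Take the check or the short cycle as the base, and these half-edges as initial inputs. Each input now carries a time. Call an input \emph{pending} if its time exceeds $t_0$ and its far end is an ordinary node outside the current pattern. To expand a pending input, substitute \eqref{eq:var} or \eqref{eq:check} for its value; the new inputs have time one less. At a check node, each summand of \eqref{eq:check} is pursued separately.

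First expand the initial inputs that are pending. If there are two, their far ends differ, since an ordinary check has no double edge. Afterwards, always expand a pending input of smallest time, breaking ties in a fixed way. Stop when none is left or when the pattern has $\lfloor\eta M\rfloor$ nodes.

Each final input is of one of four kinds. It is a source; or its far end is an ordinary node of the pattern, and we label it internal; or it is still pending; or else it has time $t_0$, and we label it ground. Sources and pending inputs are labelled free. Our quantity is now bounded by a sum of \emph{terms}, indexed by distinct patterns. Each term is the product of the $w_v$ in \eqref{eq:weight} and the values of the final inputs. Internal and pending inputs have times in $[t_0,T]$.

\emph{Internal inputs.} An internal edge has an ordinary check $c$ as an endpoint, and it carries one or two inputs. By \eqref{eq:check}, the product of their values is at most the contribution of $c$ to $U([t_0,T])$. Each check has at most $D$ edges. By AM--GM and (a), the product over $j$ internal edges is at most
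\begin{equation}\label{eq:int}
\big(D\,U([t_0,T])/j\big)^j\le(\delta M/j)^j .
\end{equation}

\emph{Pending inputs.} These remain only if $|P|=\lfloor\eta M\rfloor$. After the initial expansions, inputs of a given time are created only when no input of that time is pending. So at most $2D$ pending inputs have any given time. At most $2Dt_1$ of them therefore have time less than $t_1$, and each of these has value at most $M$ by (a) and \eqref{eq:check}. The values of the others sum to at most $\delta'M$, by (b) and \eqref{eq:check}. If there are $k$ pending inputs in all, AM--GM bounds their product by
\[
b^k\,(M/b)^{2Dt_1}\exp(\delta'M/b)\le b^kz^{|P|}.
\]

Consequently, the term of a pattern $P$ without source inputs is at most $W(P)$. The term of a pattern with a source input is at most $K''W(P)$, where $K''=(K/b)^N$, and such a pattern can be anchored.

\emph{Closing the induction.} For each summand of $U$ or $S$, apply the exploration at the times that attain the suprema. Patterns with a source input contribute at most $K''\Phi^*_1\le K''K_0$ in total. Every other pattern has a ground, internal or pending input. An internal edge closes a cycle of ordinary nodes, so in the last two cases $|P|\ge R$. Hence
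\[
U([t_0,T+1])\le\Phi^{\rm gr}+\Phi_R+K''K_0\le\delta M/D .
\]
If the initial time is at least $t_1$, then a ground input also forces $|P|\ge R$. Hence
\[
S([t_1,T+1])\le\Phi_R+K''K_0\le\delta'M/D .
\]
Finally, consider a side at a time $t\ge t_2$. A ground input forces $|P|\ge t-t_0$. An internal edge creates a second cycle besides the base, so it forces $|P|\ge r$ by sparsity, and so does a pending input. Therefore
\begin{equation}\label{eq:side}
x_t(h)\le\Psi_{\min\{t-t_0,\,r\}}+K''\Psi_1^*\le\tau/2+o(1)\le\tau .\qedhere
\end{equation}
\end{proof}

\section{The Error Floor}\label{sec:end}

Proposition~\ref{prop:all} shows that errors stay rare forever. To locate them exactly, we repeat the exploration over successive windows of time.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By \eqref{eq:side} and \eqref{eq:small}, all sides have value $o(1)$ from time $t_2+\Delta$ on. So Lemma~\ref{lem:cycle}(ii) gives the claim for special bits. By Step 2, it remains to show that all ordinary bits are decoded correctly.

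Let $J_k=[t_2+k\Delta,\infty)$, $U_k=U(J_k)$ and $V_k=V(J_k)$. Run the exploration from an ordinary check at times in $J_{k+1}$. Suppose that a resulting pattern has fewer than $\Delta$ nodes and no source input. Then all its inputs are internal, with times greater than $t_2+k\Delta$, and it has at least $R$ nodes. In \eqref{eq:int} we may replace $U([t_0,T])$ by $U_k$. Since $j\ge1$ and $DU_k\le\delta M$, the term of this pattern is at most
\begin{equation}\label{eq:gain}
\frac{DU_k}{\delta M}\,W(P).
\end{equation}
For all other patterns we use the earlier bounds. This gives
\[
U_{k+1}\le\frac{DU_k}{\delta M}\,\Phi_R+\Phi_\Delta+K''\Phi_1^*\le\frac{U_k}{4}+1+K''K_0 .
\]
As $U_0\le M$, there is a constant $K_1$ with $U_k\le K_1$ for all $k\ge k_0=\lceil\log_2M\rceil$.

Next we bound $V_{k+1}$ for $k\ge k_0$. Now there are two initial inputs, and hence at least two final inputs. Consider a pattern with fewer than $r$ nodes. Its inputs are internal or sources. Each internal edge adds a cycle to the tree, and so does each source input together with its short cycle. By sparsity, at most one such cycle is added. So the pattern has exactly two final inputs, and they are the two halves of one internal edge. By \eqref{eq:check}, the product of their values is at most $V_k$. The term is therefore at most $V_kW(P)/(\delta M)$, and $|P|\ge R$. For larger patterns we use \eqref{eq:gain} where it applies, and the earlier bounds otherwise. By \eqref{eq:small},
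\[
V_{k+1}\le\frac{V_k}{\delta M}\,\Phi_R+\frac{DK_1}{\delta M}\,\Phi_r+\Phi_\Delta+K''\Phi_r^*\le\frac{V_k}{4}+o(1).
\]
Since $V_{k_0}\le K_1$, we obtain $V_{2k_0}<1$.

Let $v$ be an ordinary variable node. It has at least two edges, so by sparsity it has a half-edge $h$ whose far end is an ordinary check. If $2\ell-2\in J_{2k_0}$, then \eqref{eq:check} bounds the belief of $v$ by
\[
x_{2\ell}(\bar h)\,x_{2\ell-1}(h)\le V_{2k_0}<1 .
\]
Thus $v$ is decoded correctly for all $\ell\ge C\log^2n$, where $C$ depends on $z$ but not on $\varepsilon$. The properties we assumed fail with probability $O(\varepsilon)+o(1)$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let the transmitted codeword $\mathbf c$ be uniformly random, and measure the $L_v$ relative to it. By the symmetry of the channel and the decoder, part (i) still holds. Let $\mathcal C$ be the set of codewords that agree, on all bits outside loops, with the output of BP after $\lceil C\log^2n\rceil$ iterations. This set depends only on $G$ and the received word. Let $\pi$ be the posterior probability that $\mathbf c\notin\mathcal C$. By part (i), $\Ex\pi=\Prob(\mathbf c\notin\mathcal C)\to0$.

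W.h.p.\ $\mathbf c\in\mathcal C$ and the loops are pairwise disjoint. Then $\mathcal C$ consists of the words obtained from $\mathbf c$ by flipping a set of loops, and flipping $Z$ multiplies the likelihood by $e^{-L(Z)}$. The most likely words in $\mathcal C$ are therefore those listed in the theorem. Each of them has posterior probability
\[
(1-\pi)\prod_Z\big(1+e^{-|L(Z)|}\big)^{-1}\ge(1-\pi)\exp\Big(-\sum_Ze^{-L(Z)/2}\Big).
\]
By (F3), the last sum has expectation at most $\sum_{k\ge1}(z\mu)^k<\infty$, so it is tight. Since $\pi\to0$ in probability, w.h.p.\ each of these words has posterior probability greater than $\pi$. It is then more likely than every codeword outside $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:floor}]
By (F3), the expected number of bits on negative or tied loops with more than $k$ variable nodes is at most $\sum_{i>k}i(z\mu)^i$. Taking $k=0$ and applying Theorem~\ref{thm:main}(i) gives $\sup_{\ell\ge C\log^2n}P_b(n,\ell)\to0$, which proves (i).

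Under the hypothesis of (ii), there are almost surely no tied loops. So w.h.p.\ both decoders output the transmitted word with the negative loops flipped. The loops are w.h.p.\ disjoint, in which case those with $k$ variable nodes are negative independently with probability $p_k$. By (F3), the numbers of negative loops with $1,\dots,k$ variable nodes converge jointly to $Y_1,\dots,Y_k$. The bound above controls the longer loops as $k\to\infty$. This gives the limit law of the number of wrong bits, and the limiting block error probability is $1-\prod_k\Prob(Y_k=0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol} B. Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1, 1980.

\bibitem{DPTRU} C. Di, D. Proietti, E. Telatar, T. Richardson and R. Urbanke. Finite-length analysis of low-density parity-check codes on the binary erasure channel. \emph{IEEE Trans. Inform. Theory} 48, 2002.

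\bibitem{Gur} V. Guruswami. Iterative decoding of low-density parity check codes (a survey). arXiv:cs/0610022.

\bibitem{JR} H. Jin and T. Richardson. Block error iterative decoding capacity for LDPC codes. In \emph{Proc. ISIT}, 2005.

\bibitem{KR} N. Kang and N. Rivera. Best-of-three voting on dense graphs. arXiv:1903.09524.

\bibitem{KU} S. B. Korada and R. Urbanke. Exchange of limits: why iterative decoding works. arXiv:0802.1327.

\bibitem{KRI} S. Kudekar, T. Richardson and A. Iyengar. The effect of saturation on belief propagation decoding of LDPC codes. arXiv:1403.3678.

\bibitem{LTZC} M. Lentmaier, D. Truhachev, K. Zigangirov and D. Costello. An analysis of the block error probability performance of iterative decoding. \emph{IEEE Trans. Inform. Theory} 51, 2005.

\bibitem{MRC} R. McEliece, E. Rodemich and J.-F. Cheng. The turbo decision algorithm. In \emph{Proc. Allerton Conference}, 1995.

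\bibitem{Mon} A. Montanari. The asymptotic error floor of LDPC ensembles under BP decoding. In \emph{Proc. Allerton Conference}, 2006.

\bibitem{MTKS} R. Mori, T. Tanaka, K. Kasai and K. Sakaniwa. Effects of single-cycle structure on iterative decoding for low-density parity-check codes. arXiv:1010.0333.

\bibitem{PTS} A. K. Pradhan, A. Thangaraj and A. Subramanian. Construction of near-capacity protograph LDPC code sequences with block-error thresholds. arXiv:1510.06828.

\bibitem{RSU01} T. Richardson, A. Shokrollahi and R. Urbanke. Design of capacity-approaching irregular low-density parity-check codes. \emph{IEEE Trans. Inform. Theory} 47, 2001.

\bibitem{RU01} T. Richardson and R. Urbanke. The capacity of low-density parity-check codes under message-passing decoding. \emph{IEEE Trans. Inform. Theory} 47, 2001.

\bibitem{RU08} T. Richardson and R. Urbanke. \emph{Modern Coding Theory}. Cambridge University Press, 2008.

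\bibitem{Wei} Y. Weiss. Correctness of local probability propagation in graphical models with loops. \emph{Neural Computation} 12, 2000.

\bibitem{Wib} N. Wiberg. \emph{Codes and Decoding on General Graphs}. PhD thesis, Link\"oping University, 1996.

\end{thebibliography}

\end{document}
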